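\documentclass{amsart}

\usepackage{amssymb}

\title[Strongly liberating sequences]{Strongly liberating sequences of random unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Mat}{{\mathrm{Mat}}}
\newcommand{\Ibold}{{\mathbf{I}}}
\newcommand{\Ebold}{{\mathbf{E}}}
\newcommand{\Abold}{{\mathbf{A}}}
\newcommand{\abold}{{\mathbf{a}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\AAA}{{\mathcal{A}}}
\newcommand{\BBB}{{\mathcal{B}}}
\newcommand{\EEE}{{\mathcal{E}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Lemma}[subsubsection]{Lemma}

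\begin{document}

\begin{abstract}
By a theorem of Collins and Male, a Haar-distributed $N$-by-$N$ unitary matrix is asymptotically free from deterministic matrices at the level of operator norms as well as traces. We determine how much randomness this conclusion requires. It can be achieved by a random unitary matrix taking $M_N$ values if and only if $M_N/N\rightarrow\infty$. Our main result nearly attains this threshold explicitly. From any complex Hadamard matrix and $b_N$ coin tosses, where $b_N/\log N\rightarrow\infty$ arbitrarily slowly, we construct in polynomial time a unitary matrix for which the Collins-Male theorem holds in probability. This responds to two questions of Anderson and Farrell. The proof rests on a criterion for strong convergence which uses no high moments of the summands of a random sum. The criterion also shows that $(\log\log N)^{O(1)}$ samples from any unitary $2$-design suffice.
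\end{abstract}
\maketitle

\section{Introduction}

Let $A^{(N)}$ and $B^{(N)}$ be bounded sequences of deterministic $N$-by-$N$ hermitian matrices with limiting eigenvalue distributions $\mu_A$ and $\mu_B$, and let $U^{(N)}$ be Haar-distributed in the unitary group. Voiculescu \cite{Voiculescu} showed that the eigenvalue distribution of $A^{(N)}+U^{(N)}B^{(N)}U^{(N)*}$ tends to $\mu_A\boxplus\mu_B$. Collins and Male \cite{CollinsMale}, building on \cite{HT,Male}, showed much more. If the summands have no outlying eigenvalues then neither does the sum, and the norm of every polynomial in the two summands tends to the value predicted by free probability. This is called {\em strong} asymptotic freeness.

Anderson and Farrell \cite{AF} asked how little randomness $U^{(N)}$ needs. They obtained Voiculescu's conclusion for a complex Hadamard matrix, normalized and conjugated by a random signed permutation. This costs about $N\log_2N$ coin tosses. They called the result a {\em fake Haar unitary}, asked for fakes with less randomness, and closed their paper by asking for a Hadamard analogue of the theorem of Collins and Male.

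We treat the two questions together and find that the price of strong asymptotic freeness is essentially $\log N$ coin tosses. No random unitary matrix made from $\log_2N+O(1)$ tosses can deliver it, while $\log_2N+\omega_N$ tosses suffice in principle for any $\omega_N\rightarrow\infty$. (See Theorem \ref{Theorem:Threshold} below.) The main work goes into showing that $\omega_N\log N$ tosses suffice for an explicit matrix, built from an arbitrary complex Hadamard matrix and diagonal matrices of fourth roots of unity. (See Theorem \ref{Theorem:Main} below.)

The obvious way to save randomness is to imitate the moments of Haar measure. To detect a single outlier one uses moments of order $k\gg\log N$. Unitary designs of that order need a seed of length of order $k\log N$, which is attained explicitly in \cite{OSP}. So this route stops at $\log^2N$. A polylogarithmic seed also suffices for the subspace embeddings of \cite{CDDR}, which correspond to one particular polynomial.

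Two further precedents are the deterministic algorithms of O'Donnell and Wu \cite{OW} and of Wang, Lau and Zhou \cite{WLZ}. The first produces permutations which are nearly strongly free of each other, with no other large matrices present. The second derandomizes the inequalities of \cite{BBvH,BvH} after inspecting the coefficient matrices. In our problem the law of $U^{(N)}$ must be fixed before the matrices to be liberated are known.

Our method is as follows. We add up many small independent matrices, one at a time, and count the eigenvalues in nested subintervals of a gap of the free spectrum. Suppose a fraction $q$ of the eigenvalues lies in one subinterval. A fourth-moment computation shows that the next summand pushes at most about a fraction $q^{5/4}$ into the next one. After about $\log\log N$ subintervals no eigenvalue is left. Exploiting a fraction $q$ costs about $\log(1/q)$ tosses, so only the last few stages are expensive. A recursive construction lets us pay for those stages only a few times.

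Several ingredients are borrowed. The moving barrier is in the spirit of \cite{BSS}, and its motion is dictated by subordination \cite{Biane}. Representing the summands not yet revealed by a free element is also a feature of \cite{WLZ}. Our estimates for the bulk of the spectrum use Lindeberg's method with resolvent moments, as in the universality theory of \cite{BvH}, together with the Gaussian theory of \cite{BBvH}. The form of our counting estimate recalls the exact separation theorem of \cite{BaiSil}. The idea of balancing a seed over many scales appears in \cite{KMN}.

The paper is organized as follows. In \S\ref{section:Formulation} we define strong liberation and state the main results. In \S\ref{section:Applications} we give some corollaries. In \S\ref{section:Reduction} we give the construction and reduce Theorem \ref{Theorem:Main} to an eigenvalue-counting estimate (Theorem \ref{Theorem:Count} below), which is proved in \S\ref{section:Count}. In \S\ref{section:Polynomials} we pass from that estimate to polynomials. In \S\ref{section:Threshold} we prove Theorem \ref{Theorem:Threshold}. In \S\ref{section:Conclusion} we list what remains open.

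\section{Formulation of the main result}\label{section:Formulation}

\subsection{Matrix notation}
Let $\Mat_N$ be the algebra of complex $N$-by-$N$ matrices. We write $\Ibold$ for an identity matrix and $\norm{A}$ for the operator norm, and we call $A$ a {\em contraction} if $\norm{A}\leq 1$. For $A\in\Mat_N$, and more generally for $A\in\Mat_n\otimes\Mat_N$, let $\tr A$ be the sum of the diagonal entries {\em divided by $N$}. Put $\norm{A}_2=(\tr A^*A)^{1/2}$. Projections are orthogonal. A {\em complex Hadamard matrix} is a matrix $H\in\Mat_N$ with entries of modulus one such that $H/\sqrt N$ is unitary.

Let $(\AAA_N,\tau)$ be a von Neumann algebra with faithful normal tracial state which contains $(\Mat_N,\tr)$, a Haar unitary $u$ and a circular element $c$ of variance one, with each of $u$ and $c$ $*$-free from $\Mat_N$. We extend $\tau$ to $\Mat_n\otimes\AAA_N$ using the unnormalized trace of $\Mat_n$, so that it extends $\tr$. See \cite{MS,VDN} for background.

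\subsection{Strongly liberating sequences}
Let $f$ be a noncommutative $*$-polynomial in $r+1$ variables, let $\epsilon>0$ and let $\Abold=(A_1,\dots,A_r)$ be deterministic contractions in $\Mat_N$. Call a unitary matrix $U$ {\em $(f,\epsilon)$-good for $\Abold$} if
\begin{equation}\label{equation:Good}
|\tr f(\Abold,U)-\tau(f(\Abold,u))|\leq\epsilon\quad\mbox{and}\quad
\norm{f(\Abold,U)}\leq\norm{f(\Abold,u)}+\epsilon.
\end{equation}
We call a sequence of random unitary matrices $U^{(N)}\in\Mat_N$ {\em strongly liberating} if for all $f$ and $\epsilon$,
$$\lim_{N\rightarrow\infty}\;\sup_{\Abold}\;\Pr\big(U^{(N)}\mbox{ is not $(f,\epsilon)$-good for }\Abold\big)=0.$$
Like asymptotic liberation in \cite{AF}, this notion is uniform in the deterministic matrices and does not ask them to converge.

\subsection{Remark on constants}
The letter $C$ denotes an absolute constant which may change from line to line. ``Large'' means larger than an absolute constant. Numerical exponents are chosen for ease of checking and are very far from optimal.

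\subsection{The relationship with strong asymptotic freeness}
A sequence of tuples {\em converges strongly} to a tuple in a $C^*$-algebra with faithful tracial state if the trace and the norm of every $*$-polynomial converge. The next statement says that strongly liberating sequences satisfy the conclusion of \cite{CollinsMale} in probability.

\begin{Proposition}\label{Proposition:CM}
Let $U^{(N)}$ be strongly liberating and let $U_1^{(N)},\dots,U_d^{(N)}$ be independent copies. Let $\Abold^{(N)}$ be deterministic tuples converging strongly to $\abold$. Then $(\Abold^{(N)},U_1^{(N)},\dots,U_d^{(N)})$ converges strongly in probability to $(\abold,u_1,\dots,u_d)$, where the $u_i$ are Haar unitaries $*$-free from each other and from $\abold$.
\end{Proposition}
\noindent The proof is in \S\ref{section:Polynomials}. We now state the main result and the result which locates the threshold.

\begin{Theorem}\label{Theorem:Main}
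For each $N$ let $H^{(N)}\in\Mat_N$ be a complex Hadamard matrix, and let $b_N$ be positive integers with $b_N/\log N\rightarrow\infty$. Then the explicit construction of \S\ref{subsection:Construction} produces from $H^{(N)}$ and at most $b_N$ fair coin tosses a strongly liberating sequence $U^{(N)}$.
\end{Theorem}

\begin{Theorem}\label{Theorem:Threshold}
Let $M_N$ be positive integers. There exists a strongly liberating sequence in which $U^{(N)}$ takes at most $M_N$ values if and only if $M_N/N\rightarrow\infty$.
\end{Theorem}

\subsection{Remarks and notes on the theorems}

\subsubsection{}
The discrete Fourier transform supplies a matrix $H^{(N)}$ for every $N$. The construction consists of $(\log\log N)^{O(1)}$ sums, products and truncations of singular values, followed by one fixed Lipschitz function of a hermitian matrix. No search is involved, and $U^{(N)}$ can be computed in time polynomial in $N$ and the number of digits required.

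\subsubsection{}\label{subsubsection:Fixed}
For fixed $f$ and $\epsilon$ the proof gives \eqref{equation:Good} with probability at least $1-\epsilon$, for all sufficiently large $N$, from $O_{f,\epsilon}(\log N)$ tosses. Thus there is an explicit list of polynomially many unitary matrices such that, for every $\Abold$, most of the list is good for $\Abold$.

\subsubsection{}
The lower bound in Theorem \ref{Theorem:Threshold} uses only the norm of $P\cdot UPU^*$ for one projection $P$ of rank $\lfloor N/4\rfloor$. It therefore applies equally to the conclusion of Proposition \ref{Proposition:CM} and to that of Corollary \ref{Corollary:Convolution} below.

\subsubsection{}
The definition of asymptotic liberation in \cite{AF} asks for errors of order $1/N$ in expected normalized traces. We make no claim about that rate.

\section{Application to free convolution and to unitary designs}\label{section:Applications}

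\subsection{Free products of strongly convergent sequences}\label{subsection:Pisier}
We use the following theorem of Skoufranis \cite{Skoufranis} and Pisier \cite{Pisier}. If two sequences of tuples are $*$-free from each other and each converges strongly, then they converge strongly together, to $*$-free copies of their limits.

\begin{Corollary}\label{Corollary:Convolution}
Let $U^{(N)}$ be as in Theorem \ref{Theorem:Main}. Let $A^{(N)}$ and $B^{(N)}$ be deterministic hermitian matrices converging strongly to elements with laws $\mu_A$ and $\mu_B$. Then $(A^{(N)},U^{(N)}B^{(N)}U^{(N)*})$ converges strongly in probability to a free pair. In particular, for every $\epsilon>0$, with probability tending to one, every eigenvalue of $A^{(N)}+U^{(N)}B^{(N)}U^{(N)*}$ is within $\epsilon$ of the support of $\mu_A\boxplus\mu_B$.
\end{Corollary}
\proof By \S\ref{subsection:Pisier} the pair $(A^{(N)},uB^{(N)}u^*)$ converges strongly. So \eqref{equation:Good} gives convergence of traces and the upper bound on norms. The lower bound on norms follows from convergence of traces, because the limiting trace is faithful. \qed

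\subsection{Compressions}
The limit law for products of projections in \cite[\S3]{AF} has lower edge
$\lambda_-=\big(\sqrt{\beta(1-\alpha)}-\sqrt{\alpha(1-\beta)}\big)^2$.
We obtain subspace embeddings which attain this edge.

\begin{Corollary}
Fix $0<\alpha<\beta<1$. Let $U^{(N)}$ be as in Theorem \ref{Theorem:Main} and let $S^{(N)}$ consist of its first $\lfloor\beta N\rfloor$ rows. For any deterministic subspaces of dimension $\lfloor\alpha N\rfloor$, the least singular value of the restriction of $S^{(N)}$ tends to $\sqrt{\lambda_-}$ in probability.
\end{Corollary}
\proof Let $P$ project onto the subspace and $Q$ onto the first $\lfloor\beta N\rfloor$ coordinates, and put $P'=U^{(N)}PU^{(N)*}$. The square of the least singular value is $1-\norm{P'-P'QP'}$. For free projections of traces $\alpha<\beta$ this quantity is $\lambda_-$ by \cite[\S3.6]{VDN}. Apply Corollary \ref{Corollary:Convolution}. \qed

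\subsection{Sums from unitary designs}
A random unitary matrix $R$ is a {\em unitary $2$-design} if $\Ebold\,R\otimes R\otimes\bar R\otimes\bar R$ is the same as under Haar measure. A uniformly distributed element of the Clifford group in dimension $2^k$ is an example \cite{DCEL}. For any $Y$ put
\begin{equation}\label{equation:UY}
U(Y)=\exp\left(\ii\,\varphi\left(\frac{Y+Y^*}{\sqrt2}\right)\right),\qquad
\varphi(x)=\int_0^x\sqrt{(4-t^2)_+}\,dt.
\end{equation}
Since $\varphi$ carries the semicircle law to the uniform law on $[-\pi,\pi]$, the element $U(c)$ is a Haar unitary. This device is from \cite{HT}. The next result is a corollary of the proof of Theorem \ref{Theorem:Main}.

\begin{Corollary}\label{Corollary:Design}
Let $(\log\log N)^{1001}\leq T_N\leq N^{1/1000}$. Let $Y^{(N)}$ be $T_N^{-1/2}$ times the sum of $T_N$ independent copies of any unitary $2$-design in $\Mat_N$. Then $U(Y^{(N)})$ is strongly liberating. Moreover, \eqref{equation:Good} holds with $(Y^{(N)},c)$ in place of $(U,u)$, with probability tending to one uniformly in $\Abold$.
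\end{Corollary}
\noindent The general universality theory of \cite{BvH} needs a number of summands exceeding a power of $\log N$ here. The proof is in \S\ref{subsection:DesignProof}.

\section{Reduction of Theorem \ref{Theorem:Main} to an eigenvalue-counting estimate}\label{section:Reduction}

\subsection{Formulation of the estimate}

\subsubsection{Pencils}
A {\em pencil of size $n$} is a map
$$L(Y)=A+\Phi(Y),\qquad \Phi(Y)=K(\Ibold_n\otimes Y)K'+K'^*(\Ibold_n\otimes Y^*)K^*,$$
where $A,K,K'\in\Mat_n\otimes\Mat_N$ are deterministic, $A$ is hermitian and $K,K'$ are contractions. The argument $Y$ ranges over $\AAA_N$. For self-adjoint $B$ put $\nu(B)=\tau(\one_{(-\infty,0)}(B))$. For a matrix this is the number of negative eigenvalues divided by $N$.

\subsubsection{Separating matrices}
A random matrix $Y\in\Mat_N$ is {\em $(m,q)$-separating} if
$$\Pr\big(|\nu(L(Y))-\nu(L(c))|>q\big)\leq 1/m$$
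for every pencil $L$ of size at most $m$ such that $L(c)$ has no spectrum in $(-1/m,1/m)$. This property persists when $m$ is decreased.

\subsubsection{Flat and spreading matrices}
A random matrix $V\in\Mat_N$ is {\em $\lambda$-flat} if for all contractions $G,G'\in\Mat_N$ each of
\begin{equation}\label{equation:Flat}
|\tr GV|,\qquad|\tr GVG'V|,\qquad|\tr GVG'V^*-\tr G\tr G'|
\end{equation}
has expectation at most $\lambda$. Given a projection $P$ and a contraction $G$, the {\em test matrices} of $V$ are
\begin{equation}\label{equation:Test}
PVP,\qquad PVGVP,\qquad P(VGV^*-\tr G)P,\qquad P(V^*GV-\tr G)P.
\end{equation}
We call $V$ {\em $(p,q,\theta)$-spreading} if, whenever $\tr P\leq p$, each test matrix has probability at most $\theta$ of having more than $qN$ singular values exceeding $\theta$.

The following estimate is the technical core of the paper.

\begin{Theorem}\label{Theorem:Count}
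Let $T$ be a large integer, put $m=T^{1/1000}$ and assume $N\geq T^{1000}$. Let $1\leq J\leq m$ and $T^{-100}=q_0\geq q_1\geq\cdots\geq q_J>0$. Let $V\in\Mat_N$ be a random matrix such that
\begin{eqnarray}
\label{equation:Hyp1}&&\mbox{$\norm{V}\leq3$ and $V$ is $T^{-200}$-flat,}\\
\label{equation:Hyp2}&&\mbox{$V$ is $(T^3q_{j-1},q_j,T^{-2})$-spreading for $j=1,\dots,J$.}
\end{eqnarray}
Let $V_1,\dots,V_T$ be independent copies of $V$. Then $Y=T^{-1/2}(V_1+\cdots+V_T)$ is $(m,T^2q_J)$-separating.
\end{Theorem}
\noindent No upper bound on $N$ is assumed. The theorem is proved in \S\ref{section:Count}, and the following consequence in \S\ref{section:Polynomials}.

\begin{Proposition}\label{Proposition:Polynomials}
Fix $f$ and $\epsilon$. In Theorem \ref{Theorem:Count} assume that $T^2q_J<1/(2N)$ and that $T$ exceeds a bound depending only on $f$ and $\epsilon$. Then for each $\Abold$, with probability at least $1-\epsilon$, the matrix $U(Y)$ is $(f,\epsilon)$-good for $\Abold$, and \eqref{equation:Good} also holds with $(Y,c)$ in place of $(U,u)$.
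\end{Proposition}

\subsection{Mixers}
Call a random unitary matrix a {\em $\lambda$-mixer} if it is $10\sqrt\lambda$-flat and its test matrices $Z$ satisfy $\Ebold\norm{Z}_2^2\leq100\lambda^{3/2}$ whenever $\tr P\leq\lambda$. A matrix $Z$ has at most $N\norm{Z}_2^2/\theta^2$ singular values exceeding $\theta$. So if $T$ is large, $q\leq T^{-100}$ and $\lambda=2T^3q$, Markov's inequality gives for such a test matrix
\begin{equation}\label{equation:Markov}
\Pr\left(\begin{array}{c}Z\mbox{ has more than $q^{5/4}N$ singular}\\ \mbox{values exceeding $T^{-2}/18$}\end{array}\right)
\leq CT^{17/2}q^{1/4}\leq T^{-3}.
\end{equation}

\subsubsection{Mixers from Hadamard matrices}
Let $N$ be large and $1/N\leq\lambda\leq1$. Let $\FF$ be the field with $2^b$ elements, where $b=\lceil\log_2(\lambda^{-1}\log_2(2N))\rceil$. For $x\in\{0,\dots,N-1\}$, let $h(x)$ be the value, at one uniformly random point of $\FF$, of the polynomial whose coefficients are the binary digits of $x$. Then $\Pr(h(x)=h(x'))\leq\lambda$ for $x\neq x'$.

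Independently, evaluate a uniformly random polynomial of degree at most $3$ at $a\in\FF$, and read the first two bits of the value as a fourth root of unity $\zeta_a$. The $\zeta_a$ are uniform and $4$-wise independent. (These devices are standard; compare \cite{NaorNaor}.) Let $D$ be diagonal with entries $\zeta_{h(x)}$, and let $D'$ be an independent copy, made from $h'$ and $\zeta'$. Given a complex Hadamard matrix $H$, put
\begin{equation}\label{equation:Mixer}
R(\lambda)=\frac1N\,DHD'H^*D^*.
\end{equation}
This uses $10b\leq C(\log(1/\lambda)+\log\log N)$ tosses.

\begin{Lemma}\label{Lemma:Mixer}
For $V=R(\lambda)$ the quantities \eqref{equation:Flat} have second moments at most $6\lambda$, and the test matrices satisfy $\Ebold\norm{Z}_2^2\leq14\lambda^{3/2}$ whenever $\tr P\leq\lambda$. In particular $R(\lambda)$ is a $\lambda$-mixer.
\end{Lemma}
\proof Each of the following three families is orthonormal with mean zero: the $\zeta_a$; the $\zeta_a\bar\zeta_{a'}$ with $a\neq a'$; and the $\zeta_a\zeta_{a'}$ indexed by unordered pairs, repetition allowed.

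Let $E_a$ and $E_a'$ be the coordinate projections onto $h^{-1}(a)$ and $h'^{-1}(a)$. Put $F=H/\sqrt N$, $\Pi_a=DFE'_aF^*D^*$ and $\EEE(G)=\sum_a\Pi_aG\Pi_a$. Then $V=\sum_a\zeta'_a\Pi_a$. We first show that for every deterministic $G$,
\begin{equation}\label{equation:Pinch}
\Ebold\norm{\EEE(G)-\tr G}_2^2\leq4\lambda\norm{G}_2^2.
\end{equation}
We may assume $\tr G=0$. Put $\tilde G=F^*D^*GDF$. Averaging over $h'$ bounds the left side by $\Ebold\norm{\diag\tilde G}_2^2+\lambda\norm{G}_2^2$. The average of $\norm{\diag\tilde G}_2^2$ over $\zeta$ is
$$\Big\Vert\diag\Big(F^*\sum_aE_aGE_aF\Big)\Big\Vert_2^2+\sum_{a\neq a'}\norm{\diag(F^*E_aGE_{a'}F)}_2^2.$$
The entries of $F$ have equal modulus, so $\diag(F^*(\diag G)F)=0$. The first term is therefore at most $\norm{\sum_aE_aGE_a-\diag G}_2^2$, which has mean at most $\lambda\norm{G}_2^2$. Every column $\xi$ of $F$ satisfies $\norm{E_a\xi}^2=\tr E_a$. So by Cauchy-Schwarz the second term is at most $\sum_a(\tr E_a)\norm{E_aG}_2^2$. This has mean at most $2\lambda\norm{G}_2^2$, because $\Ebold\tr E_{h(x)}\leq\lambda+1/N$ for each $x$. Thus \eqref{equation:Pinch} holds.

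Put $\sigma=\sum_a(\tr\Pi_a)^2$, so that $\Ebold\sigma\leq2\lambda$. For contractions $G,G'$ we have $\sum_a|\tr G\Pi_a|^2\leq\sigma$ and
$$\sum_{a,a'}|\tr G\Pi_aG'\Pi_{a'}|^2\leq\sum_{a,a'}(\tr\Pi_a)\norm{\Pi_aG'\Pi_{a'}}_2^2\leq\sigma.$$
Hence the squares of \eqref{equation:Flat}, averaged over $\zeta'$, are at most $\sigma$, $2\sigma$ and $\sigma+\norm{\EEE(G')-\tr G'}_2^2$. This proves the first assertion.

Now let $\tr P\leq\lambda$. By \eqref{equation:Pinch}, $\Ebold\norm{\EEE(P)}_2^2\leq5\lambda^2$. We have $\sum_a\norm{P\Pi_aP}_2^2=\norm{\EEE(P)}_2^2$ and
$$\sum_{a,a'}\norm{P\Pi_aG\Pi_{a'}P}_2^2=\tr\big(\EEE(P)G\EEE(P)G^*\big)\leq\norm{\EEE(P)}_2^2.$$
This settles the first two test matrices. For the last two it bounds the contribution of the terms with $a\neq a'$ by $5\lambda^2$. What remains is $PG_0P$, where $G_0=\EEE(G)-\tr G$. As $G_0$ commutes with every $\Pi_a$ and has norm at most $2$,
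$$\norm{PG_0P}_2^2\leq\tr(PG_0^*G_0)=\tr(\EEE(P)G_0^*G_0)\leq2\norm{\EEE(P)}_2\norm{G_0}_2.$$
The mean of the right side is at most $2\sqrt{20}\,\lambda^{3/2}\leq9\lambda^{3/2}$. \qed

\begin{Lemma}\label{Lemma:Compose}
Let $T$ be large and $V=RWR'$, where $\norm{W}\leq3$ and $R,R'$ are products of random unitary matrices. Assume that $W$ and all these factors are independent, that $\Ebold|\tr W^*W-1|\leq T^{-250}$, and that $R$ and $R'$ each have a factor which is a $T^{-500}$-mixer.
\begin{enumerate}
\item[(i)] $V$ is $T^{-200}$-flat.
\item[(ii)] If $W$ is $(2p,q,\theta)$-spreading, then $V$ is $(p,q,\theta)$-spreading.
\item[(iii)] If $q\leq T^{-100}$ and $R$ and $R'$ each have a factor which is a $2T^3q$-mixer, then $V$ is $(T^3q,q^{5/4},T^{-2})$-spreading.
\end{enumerate}
\end{Lemma}
\proof To use a factor $X$ of $V$, write $V=MXM'$ and condition on $M$ and $M'$. Given $P$, let $P'$ project onto the sum of the ranges of $M^*P$ and $M'P$. Then $\tr P'\leq2\tr P$, $PM=PMP'$ and $M'P=P'M'P$.

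(i) Either mixer bounds the means of the first two quantities \eqref{equation:Flat} by $CT^{-250}$. For the third, use first the mixer in $R$, for which $M$ is unitary, and then the mixer in $R'$, for which $M'$ is unitary. With errors at most $CT^{-250}$ in mean,
$$\tr GVG'V^*\approx\tr G\,\tr(G'V^*V)\approx\tr G\,\tr G'\,\tr W^*W\approx\tr G\,\tr G'.$$

(ii) Take $X=W$. Each test matrix of $V$ is a test matrix of $W$, formed with $P'$ and one of $R'GR$, $R'GR'^*$, $R^*GR$, multiplied on both sides by contractions.

(iii) Take $X$ to be the $2T^3q$-mixer in $R$. Each of $PVP$, $PVGVP$ and $P(VGV^*-\tr VGV^*)P$ is $9$ times a test matrix of $X$, formed with $P'$, multiplied on both sides by contractions. So \eqref{equation:Markov} applies. By (i), $|\tr VGV^*-\tr G|\leq T^{-2}/2$ except with probability $2T^{-198}$. This settles the first three test matrices. For the fourth use the mixer in $R'$. \qed

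\subsection{Truncation}
Let $\widehat Y$ be obtained from $Y$ by replacing each singular value $s$ by $\min(s,3)$. The next lemma allows the output of Theorem \ref{Theorem:Count} to be used again as input.

\begin{Lemma}\label{Lemma:Truncate}
Let $m$ be large, $N\geq m^2$ and $q\leq m^{-3}$. If $Y$ is $(m,q)$-separating, then $W=\widehat Y$ is $(m^{-2},3q,18/m)$-spreading and $\Ebold|\tr W^*W-1|\leq C/m$.
\end{Lemma}
\proof Since $\norm{c}=2$, the pencil $\left[\begin{smallmatrix}3&Y\\Y^*&3\end{smallmatrix}\right]$ shows that
\begin{equation}\label{equation:Three}
\Pr(\rank(Y-W)>qN)\leq1/m.
\end{equation}
Let $\tr P\leq m^{-2}$ and $\theta=18/m$, and let $Z(Y)$ be a test matrix of $Y$. We may realize $c$ as $l_1+l_2^*$, where $l_i^*Al_j=\delta_{ij}\tr A$ for $A\in\Mat_N$ \cite{Shlyakhtenko}. Then $\norm{Pl_i}\leq1/m$. On expanding $Z(c)$, the term of the form $l_i^*Gl_j$ either vanishes or cancels $\tr G$. Every other term begins with $Pl_i$ or ends with $l_i^*P$. Thus $\norm{Z(c)}\leq3/m$, and the inverse of
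$$S(Y)=\begin{bmatrix}\theta&-Z(Y)\\-Z(Y)^*&\theta\end{bmatrix}$$
at $Y=c$ is positive with norm at most $2/\theta$. The number of singular values of $Z(Y)$ exceeding $\theta$ is $N\nu(S(Y))$.

For $Z=PYP$, the map $S$ is itself a pencil. Otherwise $Z=PXGX'P-\alpha P$ with $X,X'\in\{Y,Y^*\}$, and we use the pencil
$$L(Y)=\begin{bmatrix}\theta&\alpha P&PX&0\\ \bar\alpha P&\theta&0&PX'^*G^*\\ X^*P&0&0&\Ibold\\0&GX'P&\Ibold&0\end{bmatrix}.$$
The Schur complement of its lower right $2$-by-$2$ block is $S$. Hence $\nu(L)=1+\nu(S)$, and block triangular factorization gives $\norm{L(c)^{-1}}\leq9\cdot2/\theta=m$. In every case, then, $\Pr(\nu(S(Y))>q)\leq1/m$. Since $\rank(Z(Y)-Z(W))\leq2\rank(Y-W)$, the first assertion follows from \eqref{equation:Three}.

For the second, write $\Ibold$ as a sum of at most $3m^2$ projections $P$ of trace at most $m^{-2}$. By the first assertion with $G=\Ibold$, each satisfies $\Ebold|\tr P(W^*W-\Ibold)|\leq C(m^{-1}\tr P+q)$. Now sum. \qed

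\subsection{The construction}\label{subsection:Construction}
Let $m$ be a large integer with $m\leq\log\log N$. Put
$$m_1=m,\qquad T_k=m_k^{1000},\qquad m_{k+1}=T_k^{1000},$$
$$\Lambda_1=\tfrac98\log N,\qquad\Lambda_{k+1}=2\left(\tfrac45\right)^{m_k-1}\Lambda_k,$$
and let $\bar k$ be the least $k\geq1$ with $\Lambda_{k+1}\leq1$. Put $q_{k,0}=T_k^{-100}$ and
$$q_{k,j}=\min\left\{T_k^{-100},\;\exp\left(-\left(\tfrac45\right)^{m_k-j}\Lambda_k\right)\right\}\quad\mbox{for $1\leq j\leq m_k$.}$$
Let $R_k$ and $R_k'$ each be a product, with independent factors of the form \eqref{equation:Mixer},
$$R(T_k^{-500})\prod_{j=1}^{m_k-1}R(2T_k^3q_{k,j}).$$
Start with $W^{[\bar k+1]}=\Ibold$. For $k=\bar k,\dots,1$ in turn, proceed as follows.
\begin{itemize}
\item Put $V^{[k]}=R_kW^{[k+1]}R_k'$, the three factors being independent.
\item Let $Y^{[k]}$ be $T_k^{-1/2}$ times the sum of $T_k$ independent copies of $V^{[k]}$.
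\item Let $W^{[k]}$ be the truncation of $Y^{[k]}$.
\end{itemize}
The output is $U^{(N)}=U(Y^{[1]})$, in the notation \eqref{equation:UY}.

\subsection{Derivation of Theorem \ref{Theorem:Main} from Theorem \ref{Theorem:Count}}

\subsubsection{The parameters are admissible}
If $\bar k\geq2$, then $1<\Lambda_{\bar k}\leq2(4/5)^{m_{\bar k-1}-1}\Lambda_1$, so $m_{\bar k-1}\leq C\log\log N$. In all cases $T_{\bar k}\leq(\log\log N)^C$. Hence $N\geq T_k^{1000}$ for $k\leq\bar k$. For $j<m_k$ we have $q_{k,j}\geq\min(T_k^{-100},N^{-9/10})$. So all the parameters of our mixers lie in $[1/N,1]$.

\subsubsection{Separation}
We show by downward induction on $k$ that $V^{[k]}$ satisfies the hypotheses of Theorem \ref{Theorem:Count} with $T=T_k$, $J=m_k$ and $q_j=q_{k,j}$.

Suppose $k<\bar k$, and write $q_*=q_{k+1,m_{k+1}}$. By induction, $Y^{[k+1]}$ is $(m_{k+1},q)$-separating with $q=T_{k+1}^2q_*$. We have
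$$3q\leq q_*^{1/2}=\min\{T_{k+1}^{-50},e^{-\Lambda_{k+1}/2}\}\leq q_{k,1}.$$
Apply Lemma \ref{Lemma:Truncate} twice, with $m_{k+1}$ and with $T_k^3$ in place of $m$. The first application gives the hypothesis of Lemma \ref{Lemma:Compose} on $\tr W^*W$. The second shows that $W^{[k+1]}$ is $(2T_k^3q_{k,0},q_{k,1},T_k^{-2})$-spreading. So Lemma \ref{Lemma:Compose}(ii) gives \eqref{equation:Hyp2} for $j=1$.

If $k=\bar k$, then $W^{[k+1]}=\Ibold$ and $q_{k,1}=q_{k,0}$. So \eqref{equation:Hyp2} for $j=1$ follows from Lemma \ref{Lemma:Compose}(iii).

In both cases \eqref{equation:Hyp1} follows from Lemma \ref{Lemma:Compose}(i). For $j\geq2$, \eqref{equation:Hyp2} follows from Lemma \ref{Lemma:Compose}(iii), because $q_{k,j-1}^{5/4}\leq q_{k,j}$. The induction is complete. Finally, $T_1^2q_{1,m}\leq T_1^2N^{-9/8}<1/(2N)$, so Proposition \ref{Proposition:Polynomials} applies to $Y^{[1]}$.

\subsubsection{The number of tosses}
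The construction uses $T_1\cdots T_k\leq T_k^2$ copies of the pair $(R_k,R_k')$. By summing a geometric series, each copy costs at most $C(\Lambda_k+m_k\log T_k+m_k\log\log N)$ tosses. Since $T_{k+1}$ is polynomial in $m_k$ while $\Lambda_{k+1}/\Lambda_k$ is exponentially small in $m_k$, we have $T_{k+1}^2\Lambda_{k+1}\leq\frac12T_k^2\Lambda_k$. The total is therefore at most
$$CT_1^2\Lambda_1+(\log\log N)^C\leq Cm^{2000}\log N.$$
This justifies \S\ref{subsubsection:Fixed}. For Theorem \ref{Theorem:Main}, take the largest integer $m\leq\log\log N$ for which the bound is at most $b_N$. Then $m\rightarrow\infty$. For the finitely many $N$ at which no large $m$ qualifies, take $U^{(N)}=\Ibold$. Proposition \ref{Proposition:Polynomials} finishes the proof. \qed

\subsection{Derivation of Corollary \ref{Corollary:Design}}\label{subsection:DesignProof}
Let $1/N\leq\lambda\leq1/2$. If $U'$ is Haar-distributed and independent of $R(2\lambda)$, then $R(2\lambda)U'$ is Haar-distributed. Condition on $U'$ and enlarge $P$ as in the proof of Lemma \ref{Lemma:Compose}. Lemma \ref{Lemma:Mixer} then shows that, under Haar measure, the second moments of \eqref{equation:Flat} are at most $12\lambda$, and $\Ebold\norm{Z}_2^2\leq14(2\lambda)^{3/2}$ whenever $\tr P\leq\lambda$. These expectations are the same for every $2$-design. So every $2$-design is a $\lambda$-mixer.

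Take $T=T_N$, $J=\lfloor T^{1/1000}\rfloor$ and $q_j=\min\{T^{-100},\exp(-(4/5)^{J-j}\Lambda_1)\}$ for $1\leq j\leq J$. For large $N$ we have $q_1=q_0$ and $T^2q_J<1/(2N)$. Taking $\lambda=1/N$ gives \eqref{equation:Hyp1}, and \eqref{equation:Markov} gives \eqref{equation:Hyp2}. Apply Proposition \ref{Proposition:Polynomials}. \qed

\section{Proof of Theorem \ref{Theorem:Count}}\label{section:Count}

Throughout this section we keep the hypotheses of the theorem and put
$$\delta=\frac1T,\quad\kappa=\frac1{2m},\quad\gamma=m^{-20},\quad Y_t=\sqrt\delta\,(V_1+\cdots+V_t),\quad c_t=\sqrt{t\delta}\,c.$$

\subsection{Background on free and Gaussian pencils}

\subsubsection{The covariance map}
Let $L=A+\Phi$ be a pencil of size $n\leq m$. Let $\tau_n:\Mat_n\otimes\AAA_N\rightarrow\Mat_n\otimes\Ibold$ apply $\tau$ to each entry, and put
$$\eta(B)=K\,\tau_n(K'BK'^*)\,K^*+K'^*\,\tau_n(K^*BK)\,K'.$$
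This is a completely positive map of norm at most $2$. The entries of the two $n$-by-$n$ matrices in the formula have the form $\tau(QB)$, where $Q$ runs through $2n^2$ deterministic contractions in $\Mat_n\otimes\Mat_N$. Hence
\begin{equation}\label{equation:Eta}
\norm{\eta(B)}\leq2n\max_Q|\tau(QB)|.
\end{equation}

\subsubsection{The Dyson equation}
Let $c'$ be circular and $*$-free from a von Neumann algebra $\BBB\supset\Mat_N$. Then $\Phi(c')$ is semicircular over $\Mat_n\otimes\BBB$ with covariance $\eta$. Suppose $B\in\Mat_n\otimes\BBB$ is self-adjoint and $B+\sqrt s\,\Phi(c')$ is invertible. Then the conditional expectation $g$ of the inverse onto $\Mat_n\otimes\BBB$ satisfies
\begin{equation}\label{equation:Dyson}
(B-s\eta(g))\,g=\Ibold.
\end{equation}
This is the standard equation for operator-valued semicircular elements \cite[Chaps.~9, 10]{MS}, extended by continuity from a non-real spectral parameter.

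\subsubsection{Ginibre matrices}
Let $\Gamma\in\Mat_N$ have independent centered complex Gaussian entries of variance $1/N$. It is standard that $\Pr(\norm{\Gamma}>3)\leq Ce^{-N/C}$. By Wick's formula the quantities \eqref{equation:Flat} for $\Gamma$ have second moments at most $2/N^2$. So $\Gamma'=\Gamma\one_{\norm{\Gamma}\leq3}$ satisfies \eqref{equation:Hyp1}.

The Gaussian matrix $X=L(\sqrt{t\delta}\,\Gamma)$ has $\norm{\Ebold(X-\Ebold X)^2}\leq2$, and the covariance matrix of its entries has norm at most $4n/N$. Its free model in the sense of \cite{BBvH} has the same matrix-valued distribution as $L(c_t)$. Thus \cite[Theorems 2.1 and 2.8]{BBvH} give the following two facts. With probability at least $1-1/N$,
\begin{equation}\label{equation:GaussSpec}
\mbox{the spectrum of $X$ is within $C(n/N)^{1/4}\log N$ of that of $L(c_t)$.}
\end{equation}
For every contraction $Q$ and real $y\neq0$,
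\begin{equation}\label{equation:GaussRes}
\big|\Ebold\tr Q(X-\ii y)^{-1}-\tau\big(Q(L(c_t)-\ii y)^{-1}\big)\big|\leq\frac{8n^2}{N|y|^5}.
\end{equation}

\subsection{The bulk of the spectrum}
Here only \eqref{equation:Hyp1} is used.

\begin{Lemma}\label{Lemma:Bulk}
Let $L$ be a pencil of size at most $m$ and let $0\leq t\leq T$.
\begin{enumerate}
\item[(i)] If $Q$ is a contraction and $m^{-50}\leq|y|\leq1$, then except with probability $T^{-3/2}$,
$$\big|\tr Q(L(Y_t)-\ii y)^{-1}-\tau\big(Q(L(c_t)-\ii y)^{-1}\big)\big|\leq m^{-10}.$$
\item[(ii)] If $L(c_t)$ has no spectrum in $(-\kappa,\kappa)$, then except with probability $T^{-2}$,
$$\tr\one_{(-\gamma,\gamma)}(L(Y_t))\leq T^{-100}.$$
\end{enumerate}
\end{Lemma}
\proof For (i) put $F(Y)=\tr Q(L(Y)-\ii y)^{-1}$. For (ii) put
$$F(Y)=\gamma^{2\ell}\tr|L(Y)-\ii\gamma|^{-2\ell},\qquad\ell=3000.$$
For fixed $Y$, and $X$ distributed as $V$ or as $\Gamma'$, expand
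$$F(Y+\sqrt\delta X)=F(Y)+\sqrt\delta\,F_1+\delta F_2+F_3.$$
Here $F_1$ is a sum of boundedly many terms $\tr(Q_1\Phi(X))$ and $F_2$ is a sum of boundedly many terms $\tr(Q_1\Phi(X)Q_2\Phi(X))$. The matrices $Q_i$ do not depend on $X$, and in each term the product of their norms is at most $m^{150}$. Let $F_2^0$ be obtained from $F_2$ by replacing each term by $\tr(Q_1\eta(Q_2))$. It depends on $Y$ only. Expanding the traces in $N$-by-$N$ blocks and using flatness, we get
\begin{equation}\label{equation:Taylor}
\Ebold\big(|F_1|+|F_2-F_2^0|\big)\leq Cm^{152}T^{-200}\leq T^{-199}.
\end{equation}
The random variable on the left is also bounded by $Cm^{151}$.

(i) Here $|F_3|\leq Cm|y|^{-4}\delta^{3/2}\leq Cm^{201}\delta^{3/2}$. Replace $V_1,\dots,V_t$ one at a time by independent copies of $\Gamma'$. By \eqref{equation:Taylor} this changes $\Ebold F(Y_t)$ by at most $Cm^{201}\sqrt\delta=Cm^{-299}$. Passing from $\Gamma'$ to $\Gamma$, and then applying \eqref{equation:GaussRes}, costs less than that.

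For $s\leq t$, expand about $Y=Y_t-\sqrt\delta V_s$. This shows that $F(Y_t)$ is within $Cm^{201}\delta^{3/2}$ in $L^2$ of $F(Y)+\delta F_2^0$, which does not involve $V_s$. By the Efron-Stein inequality the variance of $F(Y_t)$ is at most $Cm^{402}T^{-2}$. Chebyshev's inequality bounds the probability in question by $Cm^{422}T^{-2}\leq T^{-3/2}$.

(ii) The third derivative of $F$ in the direction $X$ is $\gamma^{2\ell}$ times a sum of boundedly many traces, each with $2\ell+3$ resolvent factors and three factors $\Phi(X)$. By H\"older's inequality it is at most $C\gamma^{-3}F$. A perturbation of $L(Y)$ of norm at most $\gamma$ moves each eigenvalue by at most $\gamma$, and so changes $F$ by at most a factor $3^\ell$. Hence $|F_3|\leq C\delta^{3/2}\gamma^{-3}F(Y)$ and $F(Y)\leq CF(Y+\sqrt\delta\,\Gamma')$. As $C\delta^{3/2}\gamma^{-3}\leq\delta$, we conclude from \eqref{equation:Taylor} that
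$$\Ebold F(Y+\sqrt\delta\,V)\leq(1+\delta)\,\Ebold F(Y+\sqrt\delta\,\Gamma')+T^{-199}.$$
Iterating, and then passing from $\Gamma'$ to $\Gamma$, gives
$\Ebold F(Y_t)\leq3\Ebold F(\sqrt{t\delta}\,\Gamma)+T^{-197}$.
By \eqref{equation:GaussSpec},
$$\Ebold F(\sqrt{t\delta}\,\Gamma)\leq m(2\gamma/\kappa)^{2\ell}+m/N\leq T^{-110}.$$
The trace in (ii) is at most $2^\ell F(Y_t)$, so Markov's inequality finishes the proof. \qed

\subsection{The barrier}
From now on fix a pencil $L=A+\Phi$ of size $n\leq m$ such that $L(c)$ has no spectrum in $(-2\kappa,2\kappa)$. Put $\nu_*=\nu(L(c))$. For $|z|\leq\kappa$ and $0\leq s\leq1$ put
$$\Sigma(z)=\eta\big((L(c)-z)^{-1}\big),\qquad
\beta_s(z)=A-z-(1-s)\Sigma(z)+\sqrt s\,\Phi(c).$$

\begin{Lemma}\label{Lemma:Barrier}
The element $\beta_s(z)$ is invertible, and
$$\norm{\beta_s(z)^{-1}}\leq1/\kappa,\qquad\eta(\beta_s(z)^{-1})=\Sigma(z),\qquad\nu(\beta_s(z))=\nu_*.$$
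\end{Lemma}
\proof Let $c'$ be circular and $*$-free from the algebra $\BBB$ generated by $\Mat_N$ and $c$. Then $\sqrt s\,c+\sqrt{1-s}\,c'$ has the same joint distribution with $\Mat_N$ as $c$. Let $g$ be the conditional expectation of $(L(\sqrt s\,c+\sqrt{1-s}\,c')-z)^{-1}$ onto $\Mat_n\otimes\BBB$. Then $g$ is self-adjoint, $\norm{g}\leq1/\kappa$ and $\eta(g)=\Sigma(z)$. By \eqref{equation:Dyson}, $\beta_s(z)g=\Ibold$. This gives the first two assertions. The third holds because $\nu$ is constant along norm-continuous paths of invertible self-adjoint elements and $\beta_1(0)=L(c)$. \qed

\medskip
The random counterpart of $\beta_{t\delta}(z)$ is
$$B_t(z)=A-z-(1-t\delta)\Sigma(z)+\Phi(Y_t).$$
Put $\nu_t(z)=\nu(B_t(z))$. Then $\nu_0(z)=\nu_*$ for all $|z|\leq\kappa$, and $\nu_T(0)=\nu(L(Y_T))$ is the quantity to be estimated. Since $\Sigma'(z)=\eta((L(c)-z)^{-2})\geq0$, we have
\begin{equation}\label{equation:Monotone}
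B_t(z')\leq B_t(z)-(z'-z)\quad\mbox{for $-\kappa\leq z\leq z'\leq\kappa$.}
\end{equation}
In particular $\nu_t$ is nondecreasing. For $|z|\leq\kappa-\gamma$ put $P_t(z)=\one_{(-\gamma,\gamma)}(B_t(z))$. By \eqref{equation:Monotone},
\begin{equation}\label{equation:Window}
\tr P_t(z)\leq\nu_t(z+\gamma)-\nu_t(z-\gamma).
\end{equation}

\subsection{Adding one summand}
A summand may move an eigenvalue by order $\sqrt\delta$. The next lemma says that, near the barrier, all but a very few eigenvalues move by at most $\rho=\kappa\delta/2$.

\begin{Lemma}\label{Lemma:Step}
Fix $0\leq t<T$, $|z|\leq\kappa-\gamma$ and $1\leq j\leq J$. Except with probability $T^{-5/4}$, both of the following hold. First, $\tr P_t(z)\leq q_0$. Second, if $\tr P_t(z)\leq2T^2q_{j-1}$, then
\begin{equation}\label{equation:Step}
\nu_t(z-\rho)-Tq_j\leq\nu_{t+1}(z)\leq\nu_t(z+\rho)+Tq_j.
\end{equation}
\end{Lemma}
\proof Write $B=B_t(z)$, $P=P_t(z)$, $P^\perp=\Ibold-P$ and $V=V_{t+1}$. Let $B^+$ be the inverse of $B$ on the range of $P^\perp$, extended by zero. Thus $\norm{B^+}\leq1/\gamma$.

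{\em Step 1: the bulk.} The matrix $B$ is the value at $Y_t$ of a pencil whose value at $c_t$ is $\beta=\beta_{t\delta}(z)$. Apply Lemma \ref{Lemma:Bulk}(ii), and apply Lemma \ref{Lemma:Bulk}(i) with $y=m^{-50}$ to each $Q$ in \eqref{equation:Eta}. Except with probability $T^{-2}+2m^2T^{-3/2}$, we get $\tr P\leq q_0$ and
$$|\tr QB^+-\tau(Q\beta^{-1})|\leq\frac{my}{\gamma^2}+\frac{q_0}{y}+m^{-10}+\frac{my}{\kappa^2}\leq2m^{-9}.$$
By \eqref{equation:Eta} and Lemma \ref{Lemma:Barrier} it follows that
\begin{equation}\label{equation:Drift}
\norm{\eta(B^+)-\Sigma(z)}\leq4m^{-8}.
\end{equation}

{\em Step 2: a Schur complement.} We have $B_{t+1}(z)=B+\Delta$, where $\Delta=\sqrt\delta\,\Phi(V)+\delta\Sigma(z)$ and $\norm{\Delta}\leq7\sqrt\delta\leq\gamma/2$. So the compression of $B+\Delta$ to the range of $P^\perp$ is invertible. It has the same number of negative eigenvalues as the compression of $B$, and its inverse is within $2\norm{\Delta}/\gamma^2$ of $B^+$. Its Schur complement, acting on the range of $P$, is therefore $PBP+\Xi$, where
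\begin{equation}\label{equation:Xi}
\begin{split}
\Xi={}&\sqrt\delta\,P\Phi(V)P-\delta P\big(\Phi(V)B^+\Phi(V)-\eta(B^+)\big)P\\
&+\delta P\big(\Sigma(z)-\eta(B^+)\big)P+\Xi_0
\end{split}
\end{equation}
and $\norm{\Xi_0}\leq C\delta^{3/2}\gamma^{-2}=Cm^{-460}\delta$.

{\em Step 3: spreading.} Condition on $V_1,\dots,V_t$ and suppose $\tr P\leq2T^2q_{j-1}$. Let $P'\in\Mat_N$ be the smallest projection such that the range of $\Ibold_n\otimes P'$ contains the ranges of $K'P$ and $K^*P$. Then $\tr P'\leq2n\tr P\leq T^3q_{j-1}$.

The matrix $P\Phi(V)P$ is $PK(\Ibold_n\otimes P'VP')K'P$ plus its adjoint. Multiplying out $\Phi(V)B^+\Phi(V)$ gives four terms, and the two terms of $\eta(B^+)$ center the two which contain both $V$ and $V^*$. So $\gamma P(\Phi(V)B^+\Phi(V)-\eta(B^+))P$ is a sum of four $n$-by-$n$ block matrices, each multiplied on both sides by contractions. Every block is a test matrix \eqref{equation:Test} formed with $P'$. The corresponding $G$ is $\gamma$ times a block of one of $K'B^+K$, $K'B^+K'^*$ and $K^*B^+K$, and the fourth block matrix is the adjoint of the first.

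By \eqref{equation:Hyp2}, except with conditional probability $5m^2T^{-2}$, each of these test matrices is the sum of a matrix of rank at most $q_jN$ and a matrix of norm at most $T^{-2}$. Insert this and \eqref{equation:Drift} in \eqref{equation:Xi} and take hermitian parts. We obtain $\Xi=\Xi_1+\Xi_2$, with hermitian summands supported on the range of $P$, such that
$$\rank\Xi_1\leq12m^2q_jN\leq Tq_jN,\qquad\norm{\Xi_2}\leq5m^{-8}\delta\leq\rho.$$

{\em Step 4: counting.} The number of negative eigenvalues of $B+\Delta$ is the sum of the corresponding numbers for the compression and for its Schur complement. Since $\rho<\gamma$, shifting $B$ by $\pm\rho$ changes no signs on the range of $P^\perp$. Hence
$$\nu(B+\rho)-Tq_j\leq\nu(B+\Delta)\leq\nu(B-\rho)+Tq_j.$$
Now \eqref{equation:Step} follows from \eqref{equation:Monotone}. The exceptional probabilities add up to at most $T^{-5/4}$. \qed

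\subsection{Completion of the proof of Theorem \ref{Theorem:Count}}
For $1\leq j\leq J$ and $0\leq t\leq T$ put $r_j(t)=\kappa-j\gamma-t\rho$. These numbers lie in $(0,\kappa-\gamma]$, because $T\rho=\kappa/2$ and $J\gamma\leq m^{-19}$. Apply Lemma \ref{Lemma:Step} for all $t<T$ and all $j$, at both points $z=\pm r_j(t+1)$. The total exceptional probability is at most $2JT\cdot T^{-5/4}\leq1/m$. Outside the exceptional event we show by induction on $t$ that for every $j$,
\begin{equation}\label{equation:Induction}
|\nu_t(z)-\nu_*|\leq tTq_j\quad\mbox{whenever $|z|\leq r_j(t)$.}
\end{equation}

This holds for $t=0$. Assume it for $t$, and let $z=\pm r_j(t+1)$. If $j=1$, then $\tr P_t(z)\leq q_0$. If $j\geq2$, then $|z|+\gamma\leq r_{j-1}(t)$, so \eqref{equation:Window} and \eqref{equation:Induction} at level $j-1$ give $\tr P_t(z)\leq2T^2q_{j-1}$. In either case \eqref{equation:Step} holds, and therefore
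\begin{eqnarray*}
\nu_{t+1}(r_j(t+1))&\leq&\nu_t(r_j(t))+Tq_j\;\leq\;\nu_*+(t+1)Tq_j,\\
\nu_{t+1}(-r_j(t+1))&\geq&\nu_t(-r_j(t))-Tq_j\;\geq\;\nu_*-(t+1)Tq_j.
\end{eqnarray*}
Since $\nu_{t+1}$ is nondecreasing, \eqref{equation:Induction} holds for $t+1$. Taking $t=T$, $j=J$ and $z=0$ gives $|\nu(L(Y))-\nu(L(c))|\leq T^2q_J$, as required. \qed

\section{Proofs of Propositions \ref{Proposition:Polynomials} and \ref{Proposition:CM}}\label{section:Polynomials}

\subsection{Brief recollection of linearization}\label{subsection:Linearization}
We use Anderson's self-adjoint form \cite{Anderson} of the linearization trick of \cite{HT}; see also \cite[\S3]{BMS}. For each self-adjoint $*$-polynomial $g$ there are a row $v$ and a self-adjoint square matrix $D$, with entries of degree at most one, such that $D^{-1}$ has polynomial entries and $g=-vD^{-1}v^*$. For real $z$ put
$$L_z=\begin{bmatrix}-z&v\\v^*&D\end{bmatrix}.$$
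The Schur complement of $D$ is $g-z$. So for arguments of norm at most $3$, $L_z$ is invertible exactly when $g-z$ is, and then
\begin{equation}\label{equation:Linearization}
\norm{(g-z)^{-1}}\leq\norm{L_z^{-1}}\leq C_g\big(1+\norm{(g-z)^{-1}}\big).
\end{equation}
Any self-adjoint matrix with entries of degree at most one, evaluated at $(\Abold,Y)$, has the form $A+a\otimes Y+a^*\otimes Y^*$ with $a$ a scalar matrix. After division by $\max(1,\norm{a})$ it is a pencil.

\subsection{Proof of Proposition \ref{Proposition:Polynomials}}
All limits are as $T\rightarrow\infty$, uniformly in $\Abold$ and in the data of Theorem \ref{Theorem:Count}. The pencil used for \eqref{equation:Three} shows that $\norm{Y}\leq3$ with probability tending to one. We work on that event.

First consider traces. The functions $\lambda\mapsto(\lambda-x\pm\ii)^{-1}$, $x\in\RR$, span a dense subspace of $C_0(\RR)$. So Lemma \ref{Lemma:Bulk}(i) shows that $\tr QL(Y)^\ell-\tau(QL(c)^\ell)\rightarrow0$ in probability, for fixed $\ell$ and pencils with bounded size and bounded constant term. A monomial $X_1\cdots X_\ell$ is the upper right block of the $\ell$th power of the self-adjoint block tridiagonal matrix with zero diagonal and superdiagonal $X_1,\dots,X_\ell$. Hence $\tr f(\Abold,Y)-\tau(f(\Abold,c))\rightarrow0$ in probability.

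Next consider norms. Let $g=f^*f$, and let $C_g'$ bound its norm on arguments of norm at most $3$. Let $\norm{g(\Abold,c)}+\epsilon^2\leq z\leq C_g'$. By \eqref{equation:Linearization}, $L_z(\Abold,c)$ has no spectrum in $(-2\alpha,2\alpha)$, for some $\alpha>0$ depending only on $g$ and $\epsilon$. Apply Theorem \ref{Theorem:Count} to $L_z+\alpha$ and $L_z-\alpha$. With probability tending to one, the two numbers $\nu(L_z(\Abold,Y)\pm\alpha)$ differ by less than $1/N$, and so are equal. Then $\norm{L_z(\Abold,Y)^{-1}}\leq1/\alpha$. By \eqref{equation:Linearization}, $g(\Abold,Y)$ has no eigenvalue at distance less than $\alpha$ from $z$. Boundedly many such neighborhoods cover the range of $z$. Thus $\norm{f(\Abold,Y)}\leq\norm{f(\Abold,c)}+\epsilon$ with probability tending to one.

Finally, approximate $e^{\ii\varphi}$ uniformly on $[-5,5]$ by a polynomial. This transfers both conclusions from $(Y,c)$ to $(U(Y),U(c))$, and $U(c)$ is a Haar unitary $*$-free from $\Mat_N$. \qed

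\subsection{Proof of Proposition \ref{Proposition:CM}}
After scaling, the $\Abold^{(N)}$ are contractions. By \S\ref{subsection:Pisier}, $(\Abold^{(N)},u)$ converges strongly to $(\abold,u_1)$. The case $d=1$ now follows from \eqref{equation:Good} as in the proof of Corollary \ref{Corollary:Convolution}. The same argument works along any subsequence.

For $d>1$ use induction. Every subsequence has a further subsequence along which $(\Abold^{(N)},U_1^{(N)},\dots,U_{d-1}^{(N)})$ converges strongly almost surely, since it suffices to test countably many polynomials. Condition on these matrices and apply the case $d=1$. \qed

\section{Concentration and the proof of Theorem \ref{Theorem:Threshold}}\label{section:Threshold}

\subsection{Necessity}
Suppose that $M_N\leq KN$ for infinitely many $N$, where $K\geq1$. For such $N$ list the $\lfloor N/4\rfloor-1$ most likely values $U_i$ of $U^{(N)}$, or all values if there are fewer. For large $N$ their total probability is at least $1/(5K)$. Fix a unit vector $\xi$, and let $P$ be a projection of rank $\lfloor N/4\rfloor$ whose range contains $\xi$ and every $U_i\xi$. Then $\norm{PU_iPU_i^*}=1$ for every $i$. But two free projections of trace $p\leq1/4$ have product of norm $2\sqrt{p(1-p)}\leq\sqrt3/2$ \cite[\S3.6]{VDN}. So the sequence is not strongly liberating.

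\subsection{Sufficiency}
First we note that Haar-distributed matrices form a strongly liberating sequence. Indeed, let $U^{(N)}$ be as in Theorem \ref{Theorem:Main}, and let $U'$ be independent and Haar-distributed. Then $U^{(N)}U'$ is Haar-distributed. Condition on $U'$, adjoin it to $\Abold$, and observe that $uU'$ is again a Haar unitary $*$-free from $\Mat_N$.

Fix $f$ and $\epsilon$, and let $K$ denote constants depending only on them. Put
$$F(\Abold,U)=\max\big\{|\tr f(\Abold,U)-\tau(f(\Abold,u))|,\;\norm{f(\Abold,U)}-\norm{f(\Abold,u)}\big\}.$$
This function is bounded by $K$ and is $K$-Lipschitz in all its arguments for the operator norm. Under Haar measure $\sup_\Abold\Ebold F(\Abold,U)\rightarrow0$, by the preceding paragraph. A function on the unitary group which is $K$-Lipschitz for the unnormalized Hilbert-Schmidt norm exceeds its mean by $s$ with probability at most $\exp(-Ns^2/(CK^2))$ \cite{Meckes}. Hence for all sufficiently large $N$ and all $\Abold$,
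$$\Pr(F(\Abold,U)>\epsilon/2)\leq e^{-N/K}.$$

Choose a net of at most $e^{KN^2}$ tuples of contractions, fine enough that passing to the nearest point of the net changes $F$ by at most $\epsilon/2$. Draw $M_N$ independent Haar-distributed matrices. The probability that, for some point of the net, at least $\epsilon M_N$ of them have $F>\epsilon/2$ is at most
$$\exp\big(KN^2+M_N\log2-\epsilon M_NN/K\big).$$
This tends to zero if $M_N/N\rightarrow\infty$. So with probability tending to one, for every $\Abold$, all but a fraction $\epsilon$ of the sample is $(f,\epsilon)$-good for $\Abold$.

Now let $(f,\epsilon)$ run through a countable dense set. By a diagonal argument we can fix samples which have this property for each such pair and all sufficiently large $N$. A uniformly chosen member of the $N$th sample is the required $U^{(N)}$. \qed

\section{Concluding Remarks}\label{section:Conclusion}
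Theorem \ref{Theorem:Main} misses the number of tosses given by Theorem \ref{Theorem:Threshold} by a factor which tends to infinity, however slowly. We do not know an explicit strongly liberating sequence using $O(\log N)$ tosses. Our method cannot provide one as it stands. Its accuracy improves only as the number of summands in $Y^{[1]}$ grows, and each of those summands uses a constant multiple of $\log N$ fresh tosses.

Our matrices are also more complicated than the fakes of \cite{AF}, since they involve sums and functional calculus. Can a product of Hadamard and diagonal matrices be strongly liberating with as little randomness? And does Corollary \ref{Corollary:Design} hold for every $T_N\rightarrow\infty$, or is a power of $\log\log N$ really needed for some designs?

\end{document}
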